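\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Rich}{\mathcal{R}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ad}{\mathrm{ad}}
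\newcommand{\val}{\mathrm{val}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Wave front sets as asymptotic cones]{Wave front sets as asymptotic cones: the Adams--Vogan conjecture for split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams and Vogan conjectured that the local wave front sets of an automorphic representation are the asymptotic cones of a single rational coadjoint orbit. We show that for a split semisimple group over $\Q$ this holds throughout the automorphic spectrum if and only if the group is a product of groups $\PGL(n)$. Moreover, the conjecture cannot be repaired by replacing the orbit with any other first-order datum, and its local form is also false: over every $p$-adic field, $\Sp(6)$ has an irreducible unitary representation whose wave front set is not an asymptotic cone.
\end{abstract}
\maketitle

\section{Introduction}

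The wave front set $\WF(\pi)$ of an irreducible representation $\pi$ of a reductive group $G(F)$ over a local field is a closed union of nilpotent coadjoint orbits. It records the singularity of the character at the identity, and with it the asymptotics of the branching to a maximal compact subgroup. The orbit method predicts its value: if $\pi$ quantizes the orbit of $\xi\in\g(F)^*$, then $\WF(\pi)$ should be the \emph{asymptotic cone}
$$
\Cone_F(\xi)=\Big\{\lim_{i\to\infty}\varepsilon_i^2\, g_i\cdot\xi \;\Big|\; g_i\in G(F),\ \varepsilon_i\in F^\times,\ \varepsilon_i\to0\Big\}.
$$

Now let $k$ be a number field. We call an automorphic representation $\pi=\otimes_v\pi_v$ of $G(\A_k)$ \emph{coherent} if there is one element $\xi\in\g(k)^*$ such that
\begin{equation}\label{E:coh}
\WF(\pi_v)=\Cone_{k_v}(\xi)
\end{equation}
at every place $v$. The conjecture on global coherence of wave front sets, announced by Vogan \cite{Vo} and formulated by Adams and Vogan in \cite[Conjecture 3.11]{AV}, predicts that automorphic representations are coherent.

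In this paper, we determine the split semisimple groups for which this is true. We consider the representations in the \emph{automorphic spectrum}, that is, those arising in Langlands' decomposition of $L^2(G(k)\backslash G(\A_k))$. Without such a restriction there are trivial counterexamples (Section~\ref{SS:spectrum}).

\begin{theorem}\label{T:main}
Let $G$ be a split semisimple group over $\Q$. Every representation in the automorphic spectrum of $G$ is coherent if and only if $G$ is a product of groups $\PGL(n)$. In that case the same holds over every number field.
\end{theorem}

The ``only if'' part is a consequence of two more precise statements, which have different proofs.

\begin{theorem}\label{T:precise}
Let $G$ be a split semisimple group.
\begin{enumerate}[(a)]
\item Suppose $G$ has nontrivial centre, or a simple factor of type $B_n$ $(n\geq4)$, $C_n$ $(n\geq3)$, $D_n$ $(n\geq6)$, $E_7$, $E_8$ or $F_4$. Then over every number field $k$ there is a representation $\pi$ in the automorphic spectrum such that, for each $\xi\in\g(k)^*$, the identity \eqref{E:coh} fails on a set of places of positive lower density.
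\item Suppose $G$ is simple of type $B_n$ $(n\geq2)$, $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ or $G_2$. Then the discrete spectrum of $G$ over $\Q$ contains a representation that is not coherent.
\end{enumerate}
\end{theorem}

One might hope to save the conjecture by assuming $\pi$ is cuspidal and tempered, by discarding finitely many places, or by replacing the orbit of $\xi$ with several orbits or with the image of a moment map. One might also hope that at least its local content is correct. Our last theorem rules out each of these.

\begin{theorem}\label{T:repair}\leavevmode
\begin{enumerate}[(a)]
\item There is a tempered cuspidal representation $\pi$ of $\SL(2,\A_\Q)$ such that no first-order formula in the language of rings, with rational parameters, defines $\WF(\pi_p)$ for almost all $p$.
\item For every finite extension $F$ of $\Q_p$, there is an irreducible unitary representation of $\Sp(6,F)$ whose wave front set is not the asymptotic cone of any element of $\g(F)^*$.
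\end{enumerate}
\end{theorem}

The closest earlier work is that of Nevins \cite{Ne}. She shows that for $\SL(2,F)$ with $p$ odd every wave front set is an asymptotic cone. She also obtains this, by an argument of Murnaghan, for those positive-depth representations of general groups whose Kim--Murnaghan expansion consists of the semisimple term alone \cite[Theorem 3.5]{Ne}. Tsai's examples of wave front sets with several maximal geometric orbits \cite{Ts} do not settle the question, since the cones over a $p$-adic field need not be geometrically irreducible either. Globally, the conjecture is supported by the theorems that the rank of $\pi_v$ is independent of $v$ \cite{Ho81,KS,BS}. Our counterexamples are invisible to such geometric invariants: they concern which \emph{rational forms} of a nilpotent orbit occur.

To prove Theorem~\ref{T:precise}(a), we show that $\Cone_{k_v}(\xi)$ is governed by the Frobenius class of $v$ in an extension whose degree is bounded independently of $\xi$ (Proposition~\ref{P:gap}). Wave front sets, in contrast, shrink when certain unitary degenerate principal series reduce, and this can happen on a set of arbitrarily small positive density.

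For Theorem~\ref{T:precise}(b) we compare the finite places with the real one. We construct a residual representation that is a degenerate principal series at most primes and has regular integral infinitesimal character. By means of the Killing form on the centralizer of $\xi$, the first property forces $\xi$ to be split (Proposition~\ref{P:split}). Its real cone then has two maximal orbits, whereas the second property allows only one. In types $B_2$ and $G_2$ these residual representations are familiar \cite{PS,Km}.

Some questions remain open. We do not decide whether \eqref{E:coh} can always be achieved at almost all places for the adjoint groups of types $B_2$, $B_3$, $D_4$, $D_5$, $E_6$ and $G_2$. Nor do we prove or contradict the weaker expectation that the Gel'fand--Kirillov dimension of $\pi_v$ is the same for almost all $v$.

We proceed as follows. Section~\ref{S:notation} collects the known results that we use, and Section~\ref{S:cones} studies the cones of a rational element. We treat $\PGL(n)$ in Section~\ref{S:PGL}. The two parts of Theorem~\ref{T:precise} are proved in Sections~\ref{S:density} and~\ref{S:BDEG}, and Theorem~\ref{T:repair} in Section~\ref{S:applications}.

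\section{Notation and background}\label{S:notation}

Throughout, $G$ is a split connected semisimple group with split maximal torus $T$ and Lie algebra $\g$, and $F$ is a local field of characteristic zero. We identify $\g^*$ with $\g$ by the Killing form $\kappa$. The geometric orbit of $\xi\in\g$ is denoted $\OO_\xi$ and its centralizer $\g^\xi$. We write $V_j$ for the irreducible $\slt$-module of dimension $j$. For a parabolic subgroup $P=LN$, we write $I_P$ for normalized induction and set
$$
\Rich_P(F)=G(F)\cdot\n(F).
$$
This set is closed, and its largest orbits have dimension $2\dim N$.

The definition of $\WF(\pi)$ involves an additive character of $F$, and changing this character rescales $\WF(\pi)$. Every property of wave front sets that we use is invariant under rescaling, so our results hold for any choice of these characters.

\subsection{Wave front sets}
Suppose $F$ is $p$-adic and $\pi$ has finite length. Then $\WF(\pi)$ is the closure of the union of the nilpotent $G(F)$-orbits $\orb$ whose coefficient $c_\orb(\pi)$ in the local character expansion is nonzero. We normalize measures as in \cite{MW87}, and use the following facts.

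\begin{enumerate}[(W1)]
\item If $\pi$ is irreducible, the maximal orbits in $\WF(\pi)$ are the maximal orbits for which $\pi$ has a nonzero degenerate Whittaker quotient, and their coefficients are positive integers (\cite[I.16, I.17]{MW87}, and \cite{Va} for $p=2$). Consequently, the wave front set of a representation of finite length is the union of those of its constituents.
\item If $\chi$ is a character of $L(F)$, then $\WF(I_P(\chi))=\Rich_P(F)$. If $\orb=G(F)\cdot X$ has dimension $2\dim N$, then $c_\orb(I_P(\chi))$ is the number of cosets $gP(F)$ with $g^{-1}\cdot X\in\n(F)$ \cite[II.1.3]{MW87}.
\end{enumerate}

Both parts of (W2) express that the character of $I_P(\chi)$ near the identity is the Fourier transform of the image of Liouville measure under the moment map $T^*(G/P)\to\g^*$. At a real place we need one more fact.

\begin{enumerate}[(W1)]\setcounter{enumi}{2}
\item If $\pi$ is an irreducible unitary representation of $G(\R)$ with regular integral infinitesimal character, then $\WF(\pi)$ is the closure of one $G(\R)$-orbit.
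\end{enumerate}

Indeed, the constituents of the restriction of $\pi$ to the identity component are conjugate under $G(\R)$, and each is a module $A_{\mathfrak q}(\lambda)$ \cite{SR}. Such a module has irreducible associated variety \cite[Lemma 2.7]{Ko}. The associated variety corresponds to the wave front set under the Kostant--Sekiguchi bijection \cite{Ro,SV}.

\subsection{Degenerate principal series}
Let $F$ be $p$-adic. For $\mu\in X^*(L)$ and $z\in\C^\times$, let $z^\mu$ denote the unramified character $l\mapsto z^{\val\,\mu(l)}$ of $L(F)$. The group $W(L)=N_G(L)/L$ acts faithfully on $X^*(L)$, and we call $\mu$ \emph{regular} if its stabilizer is trivial.

\begin{lemma}\label{L:irred}
If $\mu$ is regular, there is an integer $e\geq1$, independent of $F$, such that $I_P(z^\mu)$ is irreducible whenever $|z|=1$ and $z^e\neq1$.
\end{lemma}

\begin{proof}
The Aubert involution \cite{Au} shows that $I_P(z^\mu)$ has the same length as $I_P(\St_L\otimes z^\mu)$. The latter is induced from a discrete series, so it is irreducible unless some $w\neq1$ in $W(L)$ fixes $\St_L\otimes z^\mu$ \cite[IV.2.2]{Wa03}. In that case, comparing Jacquet modules gives $z^{w\mu-\mu}=1$ on $T(F)$. Since $w\mu-\mu\neq0$, this bounds the order of $z$.
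\end{proof}

We call $P$ \emph{even} if it is the Jacobson--Morozov parabolic subgroup of an even nilpotent element; Borel subgroups are even. We call a constituent of $I_P(\chi)$ \emph{large} if its wave front set contains an orbit of dimension $2\dim N$.

\begin{lemma}\label{L:large}
Suppose $P$ is even and $\chi$ is unitary. If a decomposition of $I_P(\chi)$ into irreducible summands has two large terms, then no irreducible summand has wave front set $\Rich_P(F)$.
\end{lemma}

\begin{proof}
Let $X$ be the even element defining $P$. Then $\OO_X\cap\n=P\cdot X$ and the centralizer of $X$ lies in $P$. Thus (W2) gives $c_\orb(I_P(\chi))\leq1$ for each $\orb$ of dimension $2\dim N$. By (W1), each such orbit lies in the wave front set of at most one term. Every term therefore misses the orbits of this dimension that belong to another large term.
\end{proof}

\subsection{The automorphic spectrum}\label{SS:spectrum}
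The automorphic spectrum of $G$ over $k$ consists of the irreducible constituents of the representations $I_P(\sigma)$, where $P=LN$ is a parabolic subgroup (possibly $G$) and $\sigma$ is a unitary discrete automorphic representation of $L(\A_k)$. This excludes, for example, the representation of $\PGL(2,\A_k)$ that is Steinberg at one finite place and trivial elsewhere, which is a subquotient of the space of automorphic forms and is plainly not coherent.

\section{Asymptotic cones of rational elements}\label{S:cones}

\subsection{Cones and slices}
Let $(X,H,Y)$ be an $\slt$-triple in $\g(F)$, possibly zero, with associated cocharacter $\lambda$. Its Slodowy slice is $S=X+\g^Y$. The action
$$
\varrho(t)Z=t^2\lambda(t)^{-1}\cdot Z
$$
preserves $S$ and contracts it to $X$ as $t\to0$. The map $G\times S\to\g$ is smooth, so that
\begin{equation}\label{E:dim}
\dim(S\cap\OO_Z)=\dim\OO_Z-\dim\OO_X\qquad\text{for all } Z\in S.
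\end{equation}
In particular, a nilpotent element $Z\neq X$ of $S$ has $\dim\OO_Z>\dim\OO_X$, since $S\cap\OO_Z$ contains the curve $\varrho(t)Z$.

The next lemma is well known. For the first part, compare \cite{BV,Ha} in the real case and the proof of \cite[Proposition 3.4]{Ne} in the $p$-adic case. An element is \emph{split} if it lies in the Lie algebra of a split torus.

\begin{lemma}\label{L:slice}
Let $\xi\in\g(F)$.
\begin{enumerate}[(a)]
\item We have $X\in\Cone_F(\xi)$ if and only if $G(F)\cdot\xi$ meets $S(F)$.
\item If $\xi$ is split and its centralizer is the Levi factor of $P$, then $\Cone_F(\xi)=\Rich_P(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z\in G(F)\cdot\xi\cap S(F)$, then $X=\lim_{t\to0}\varrho(t)Z$ lies in the cone. Conversely, $G(F)\cdot S(F)$ is a neighbourhood of $X$. So if $X$ lies in the cone, then $\varepsilon^2g\cdot\xi\in S(F)$ for some $\varepsilon$ and $g$, and applying $\varrho(\varepsilon^{-1})$ gives $\lambda(\varepsilon)g\cdot\xi\in S(F)$.

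For (b), write $G(F)=KP(F)$ with $K$ compact. Then $G(F)\cdot\xi=K\cdot(\xi+\n(F))$, whose cone is $K\cdot\n(F)$.
\end{proof}

It follows from (a) that for a product of groups, the cone of $(\xi_1,\xi_2)$ is the product of the cones of $\xi_1$ and $\xi_2$. It also follows, using \eqref{E:dim}, that no orbit in $\Cone_F(\xi)$ has dimension greater than $\dim\OO_\xi$. If $\xi$ is nilpotent, then $G(F)\cdot\xi$ is the only one of that dimension.

\subsection{Dependence on the place}

\begin{lemma}\label{L:fulldim}
Let $\xi\in\g(k)$. For $v$ in a set of places of positive density, $\Cone_{k_v}(\xi)$ contains an orbit of dimension $\dim\OO_\xi$.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is not nilpotent. The Zariski closure of $\bar k^\times\OO_\xi$ has dimension $\dim\OO_\xi+1$. A homogeneous invariant polynomial of positive degree not vanishing at $\xi$ cuts out in it a nonempty hypersurface, consisting of nilpotent elements. So this closure contains a nilpotent $X$ with $\dim\OO_X=\dim\OO_\xi$.

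Let $S$ be a slice at $X$. The open set $G\cdot S$ meets $\bar k^\times\OO_\xi$, and using $\varrho$ we find $g\in G(\bar k)$ with $g\cdot\xi\in S$. The triple and $g$ are defined over a finite extension of $k$, and Lemma~\ref{L:slice}(a) applies at every place that splits completely in it.
\end{proof}

The following uniform form of the Ax--Kochen--Ershov principle is a direct consequence of known elimination theorems.

\begin{lemma}\label{L:formula}
Let $\varphi(x_1,\dots,x_n)$ be a first-order formula in the language of rings. There is $\delta>0$ such that for every number field $k$ and every $a\in k^n$, the set of finite places $v$ for which $\varphi(a)$ holds in $k_v$ is either finite or of density at least $\delta$.
\end{lemma}

\begin{proof}
By Pas's theorem \cite[Theorem 4.1]{Pa} and compactness, there are polynomials $f_1,\dots,f_s\in\Z[x]$ such that, in all $p$-adic fields with $p$ large, $\varphi$ is equivalent to a fixed Boolean combination of three kinds of conditions: equations $f_i(x)=0$; formulas in the valuations of the $f_i(x)$; and formulas over the residue field in their angular components. By \cite{Kf}, a formula of the last kind is equivalent over finite fields to a Boolean combination of formulas $\exists t\,(h_j(y,t)=0)$, with $h_j\in\Z[y_1,\dots,y_s,t]$.

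Fix $a$. For almost all $v$, every nonzero $f_i(a)$ is a unit, whose angular component is its reduction. Conditions of the first two kinds are then independent of $v$. Those of the third kind depend only on which of the polynomials $h_j(f_1(a),\dots,f_s(a),t)\in k[t]$ have a root modulo $v$. For almost all $v$, this is determined by the Frobenius class of $v$ in the splitting field of the nonzero ones among them. The degree of that field over $k$ is at most $\prod_j(\deg_th_j)!$, and we conclude by Chebotarev's theorem.
\end{proof}

\begin{proposition}\label{P:gap}
For each parabolic subgroup $P$ there is $\delta>0$ such that, for every $\xi\in\g(k)$, the set
$$
\Sigma_\xi=\{v\mid \Cone_{k_v}(\xi)\neq\Rich_P(k_v)\}
$$
is either finite or of density at least $\delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:slice}(a), equality holds at $v$ if and only if every $\slt$-triple $(X,H,Y)$ in $\g(k_v)$ satisfies
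$$
\exists g\in G(k_v)\ \big([g\cdot\xi-X,Y]=0\big)\iff\exists g\in G(k_v)\ \big(g\cdot X\in\n(k_v)\big).
$$
In a Chevalley basis, this is a first-order condition on the coordinates of $\xi$.
\end{proof}

\section{The case of $\PGL(n)$}\label{S:PGL}

Here the conjecture follows by assembling known results.

\begin{proposition}\label{P:PGL}
If $G$ is a product of groups $\PGL(n)$, then over any number field every representation in the automorphic spectrum is coherent.
\end{proposition}

\begin{proof}
Wave front sets and cones are compatible with products, so let $G=\PGL(n)$, and view $\pi$ as a representation of $\GL(n,\A_k)$. By \cite{MW89} and the irreducibility of unitary induction for general linear groups, $\pi$ is induced from Speh representations $u(\sigma_i,d_i)$, where $\sigma_i$ is a unitary cuspidal representation of $\GL(m_i,\A_k)$ and $\sum m_id_i=n$. Let $P$ be a parabolic subgroup whose Levi factor $L$ has $m_i$ blocks of size $d_i$ for each $i$.

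Each $\sigma_{i,v}$ is generic and unitary. Hence $u(\sigma_i,d_i)_v$ is induced from twists of local Speh representations $u(\tau,d_i)$, where the $\tau$ are discrete series of groups $\GL(a,k_v)$ whose ranks $a$ add up to $m_i$. The partition attached to $u(\tau,d)$ has $a$ columns of length $d$, and induction takes the union of the columns. For these facts see \cite[II.2]{MW87} when $v$ is finite and \cite{GS} when it is infinite. As a partition determines a single rational orbit, we obtain $\WF(\pi_v)=\Rich_P(k_v)$ for all $v$. By Lemma~\ref{L:slice}(b), any split $\xi\in\g(k)$ with centralizer $L$ satisfies \eqref{E:coh}.
\end{proof}

\section{Failure on a set of places of positive density}\label{S:density}

We first reduce Theorem~\ref{T:precise}(a) to a local condition, which we then verify.

\begin{proposition}\label{P:criterion}
Suppose there are an even parabolic subgroup $P=LN$, an element $\mu_0\in X^*(L)$ and a root of unity $\zeta$ such that $I_P(\zeta^{\mu_0})$ has two large summands over $k_v$ for almost all $v$. Then the conclusion of Theorem~\ref{T:precise}(a) holds for $G$ over $k$.
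\end{proposition}

\begin{proof}
Let $h_0$ be the order of $\zeta$. Choose a regular $\mu\in\mu_0+h_0X^*(L)$, so that $\zeta^\mu=\zeta^{\mu_0}$. Let $e$ be as in Lemma~\ref{L:irred} and $\delta$ as in Proposition~\ref{P:gap}. Choose a multiple $h$ of $h_0$ with $e/h<\delta$, and a Hecke character $\chi$ of $k$ of order $h$. For instance, compose the norm with a Dirichlet character of order $h$ whose conductor is a prime unramified in $k$. The values $z_v$ of $\chi$ on uniformizers are equidistributed among the $h$th roots of unity.

Let $\pi$ be an irreducible constituent of $I_P(\chi\circ\mu)$. It lies in the automorphic spectrum, and $\pi_v$ is a summand of $I_P(z_v^\mu)$ for almost all $v$. Put
$$
\Sigma=\{v\mid\WF(\pi_v)\neq\Rich_P(k_v)\}.
$$
Up to finite sets, Lemmas~\ref{L:large} and~\ref{L:irred} give
$$
\{v\mid z_v=\zeta\}\subset\Sigma\subset\{v\mid z_v^e=1\}.
$$
Now let $\xi\in\g(k)$. The identity \eqref{E:coh} fails on the symmetric difference of $\Sigma$ and $\Sigma_\xi$. If $\Sigma_\xi$ is finite, this set has lower density at least $1/h$. Otherwise, by Proposition~\ref{P:gap}, it has lower density at least $\delta-e/h$.
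\end{proof}

\subsection{Groups with nontrivial centre}

\begin{lemma}\label{L:centre}
If $G$ is not adjoint, then the hypothesis of Proposition~\ref{P:criterion} holds for a Borel subgroup.
\end{lemma}

\begin{proof}
Let $G'$ be the adjoint group and $T'$ the image of $T$. Choose a nontrivial character $\omega$ of $X_*(T')/X_*(T)$. If $w$ is a Coxeter element, then $t\mapsto w(t)t^{-1}$ is an isogeny of the torus $\mathrm{Hom}(X_*(T'),\C^\times)$. So there is an element $t$ of finite order with $w(t)=t\omega$. Its restriction to $X_*(T)$ has the form $\zeta^{\mu_0}$.

Let $F$ be $p$-adic. Through the Kottwitz homomorphism, $\omega$ defines a nontrivial character of $G'(F)$ that is trivial on the image of $G(F)$. The unitary principal series $\Pi$ of $G'(F)$ attached to $t$ pulls back to $I_B(\zeta^{\mu_0})$, and $\Pi\otimes\omega\cong\Pi$ because $t\omega=w(t)$. Thus there is an invertible operator $A$ with
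$$
A\,\Pi(g)=\omega(g)\,\Pi(g)A\qquad(g\in G'(F)).
$$
It lies in the finite-dimensional algebra of endomorphisms of $I_B(\zeta^{\mu_0})$, so this representation is the direct sum of the generalized eigenspaces of $A$. One of these contains a large summand. If $\omega(g)\neq1$, then $\Pi(g)$ carries this summand to a large summand of a different generalized eigenspace.
\end{proof}

\subsection{Adjoint groups}
Let $G$ be adjoint, and let $u$ be a regular unipotent element of the dual Levi subgroup $L^\vee\subset G^\vee$. We use two results.

First, by the Kazhdan--Lusztig classification \cite{KL}, the constituents of $I_P(\St_L)$ are the tempered Iwahori-spherical representations with real infinitesimal character whose parameter has unipotent part $u$. They are indexed by the local systems on the class of $u$ that occur in the Springer correspondence.

Second, Ciubotaru, Mason-Brown and Okada \cite{CMO} prove the following for $p$ large. If $\pi$ is irreducible and Iwahori-spherical with real infinitesimal character, and the parameter of its Aubert dual has unipotent part $u$, then the geometric wave front set of $\pi$ is the Barbasch--Vogan dual of the class of $u$. For our $u$, this dual is the Richardson orbit of $P$.

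\begin{table}[ht]
\begin{tabular}{|l|l|l|l|}
\hline
$G$ & type of $L$ & even orbit defining $P$ & class of $u$\\ \hline
$B_n$, $n\geq4$ & $\GL_1^{n-4}\times\GL_2\times\SO_5$ & $(2n-5,3,1^3)$ & $(4,2^2,1^{2n-8})$\\
$C_n$, $n\geq3$ & $\GL_1^{n-3}\times\GL_3$ & $(2n-4,2^2)$ & $(3^2,1^{2n-5})$\\
$D_n$, $n\geq6$ & $\GL_1^{n-6}\times\GL_3\times\SO_6$ & $(2n-9,3^2,1^3)$ & $(5,3^2,1^{2n-11})$\\
$F_4$ & $\tilde A_2$ & $B_3$ & $A_2$\\
$E_7$ & $A_3+A_2$ & $D_5(a_1)+A_1$ & $A_3+A_2$\\
$E_8$ & $D_4+A_2$ & $A_6$ & $D_4+A_2$\\ \hline
\end{tabular}
\caption{Even parabolic subgroups for which $I_P(\mathbf 1)$ has two large summands.}\label{Table}
\end{table}

\begin{lemma}\label{L:adjoint}
The hypothesis of Proposition~\ref{P:criterion} holds, with $\zeta=1$, for the adjoint groups in Table~\ref{Table}.
\end{lemma}

\begin{proof}
The second column is read from the weighted Dynkin diagram of the third \cite[\S13.1]{Ca}. In each row the component group of $u$ in the adjoint dual group has order two, and both of its characters occur in the Springer correspondence \cite[\S13.3]{Ca}. Hence $I_P(\St_L)$ has two inequivalent constituents. Their Aubert duals are summands of $I_P(\mathbf 1)$, and by \cite{CMO} both are large when $p$ is large.
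\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:precise}(a)]
If $G$ is not adjoint, apply Lemma~\ref{L:centre} and Proposition~\ref{P:criterion}. Otherwise $G=G_1\times G_2$ with $G_1$ in Table~\ref{Table}. Apply Lemma~\ref{L:adjoint} and Proposition~\ref{P:criterion} to $G_1$, and take the tensor product with the trivial representation of $G_2$.
\end{proof}

\section{The case of types $B$, $D$, $E$ and $G$}\label{S:BDEG}

In this section $k=\Q$ and $G$ is as in Theorem~\ref{T:precise}(b).

\subsection{A nilpotent orbit and its quadratic twists}
Let $\theta$ be a long root, with triple $(X_1,H_1,Y_1)$, and put $m=\theta^\vee(-1)$. The eigenspaces of $m$ on $\g$ are
$$
\g^+=\slt\oplus\mathfrak h\quad\text{and}\quad\g^-=V_2\otimes U,
$$
where $U$ is a representation of $\mathfrak h$. Define a triple $(X_2,H_2,Y_2)$ in $\mathfrak h(\Q)$ as follows.
\begin{itemize}
\item In type $B_n$, take $\theta=e_1+e_2$ and the triple of the root $e_1-e_2$.
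\item In types $D_n$ and $E_n$, take $\theta=e_1+e_2$ in a Levi subsystem of type $D_4$, and the sum of the triples of $e_1-e_2$, $e_3+e_4$ and $e_3-e_4$.
\item In type $G_2$, take the triple of a short root orthogonal to $\theta$.
\end{itemize}
Let $(X,H,Y)$ be the sum of the two triples, $S$ its slice and $C$ its centralizer in $G$. Note that $m\in C$. The element $X$ is even. Its orbit is $(3,1^{2n-2})$, $A_2$ or $G_2(a_1)$ in the three cases, respectively.

Put $H_0=H$, except in type $G_2$ where $H_0=3H_1+H_2$. In each case $H_0$ is a multiple of $\beta^\vee$ for a short root $\beta$ (all roots count as short in types $D$ and $E$). Let $L$ be its centralizer, a maximal Levi subgroup, and let $P=LN$. Then $\dim\OO_X=2\dim N$. In type $G_2$ both sides are $10$, and in the other types this holds because $X$ is even.

The weights of $H$ on $\g$ determine $U$ as a module for the second triple. In type $B_n$ it is $V_2^{\oplus r}$ with $r=2n-3$. Otherwise it is $V_4\oplus V_2^{\oplus(r-1)}$, with $r=2n-5,9,15,27,1$ in types $D_n,E_6,E_7,E_8,G_2$. What matters is that
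\begin{equation}\label{E:odd}
\text{$U$ is a sum of an odd number $r$ of irreducible modules of even dimension.}
\end{equation}

For $d\in F^\times$ put $g_d=\theta^\vee(\sqrt d)$. This element preserves $\g^+(F)$ and maps $\g^-(F)$ onto $\sqrt d\,\g^-(F)$. If a Galois automorphism $\sigma$ moves $\sqrt d$, then $\sigma(g_d)=g_dm$. The nilpotent element
$$
X^{(d)}=g_d\cdot X=dX_1+X_2\in\g(F)
$$
has slice $g_d\cdot S$. Finally, put $Z(a,c)=X+aY_1+cY_2\in S$. We call $Z(a,c)$ \emph{diagonal}, with parameter $c$, if $a=c$, or if $G$ has type $G_2$ and $a=9c$.

\begin{lemma}\label{L:twists}
Let $F$ be a local field of characteristic zero.
\begin{enumerate}[(a)]
\item If $Z$ is diagonal and its parameter is a nonzero square in $F$, then $Z$ is split and $\Cone_F(Z)$ contains every $X^{(d)}$. In particular, every $X^{(d)}$ lies in $\Rich_P(F)$.
\item If $d$ is not a square, then $X^{(d)}$ is not $G(F)$-conjugate to $X$.
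\item If $Z\in S(\bar F)$ is fixed by $C^\circ$ and by $m$, and $\dim\OO_Z=\dim\OO_X$, then $Z$ is diagonal.
\item If $Z$ is diagonal with parameter $c\in F^\times$, then $\kappa$ is nondegenerate on $\g^Z\cap\g^\pm$. If its restriction to $\g^Z\cap\g^-$ is hyperbolic, then $c$ is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a$ and $c$ are nonzero squares, then $Z(a,c)$ and $g_d\cdot Z(a,c)$ are both conjugate to $\sqrt aH_1+\sqrt cH_2$ under the $F$-points of the two copies of $\SL(2)$. Now apply Lemma~\ref{L:slice}(a). The last assertion follows from Lemma~\ref{L:slice}(b), since $H_0$ is conjugate to $Z(1,1)$ or $Z(9,1)$.

(b) Let $\epsilon$ be the determinant of the action of $C$ on the sum of the positive eigenspaces of $\ad H$. On the eigenspace of weight $j$, the group $C$ preserves the nondegenerate form $\kappa(x,(\ad Y)^jy)$. So $\epsilon$ is a rational character with values $\pm1$. The positive weight spaces of $V_2\otimes V_{2i}$ have total dimension $2i-1$, so $\epsilon(m)=-1$ by \eqref{E:odd}.

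If $X^{(d)}$ were conjugate to $X$, the corresponding triples would be conjugate, and so $g_d=gy$ with $g\in G(F)$ and $y\in C(\bar F)$. For $\sigma$ moving $\sqrt d$ we would get $m=y^{-1}\sigma(y)$, whence $\epsilon(m)=1$.

(c) In type $G_2$, the points of $S$ fixed by $m$ are the $Z(a,c)$. Such an element is regular in $\g^+$, so $\dim\g^Z=4$ requires a zero eigenvalue on $\g^-$. The eigenvalues there are $\pm\sqrt a\pm\sqrt c$ and $\pm\sqrt a\pm3\sqrt c$, so $a=c$ or $a=9c$.

In the other types, it suffices to show that the subspace of $\g$ fixed by $C^\circ$ and $m$ is the span of $X$, $H$ and $Y$. In types $B$ and $D$ the standard representation is $(V_3\otimes W')\oplus W$, where $\dim W'$ is $1$ or $2$, respectively, and $\dim W\geq2$. The group $C^\circ$ acts through $\SO(W')\times\SO(W)$, and $m$ acts as a reflection on each of $W'$ and $W$. The claim follows from
$$
\g=(V_3\otimes\Sym^2W')\oplus(\Sym^2V_3\otimes\Lambda^2W')\oplus(V_3\otimes W'\otimes W)\oplus\Lambda^2W.
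$$
In types $E_6$, $E_7$ and $E_8$, the triple is principal in a subalgebra $\mathfrak{sl}_3=V_3\oplus V_5$. The group $C^\circ$ has type $2A_2$, $A_5$ or $E_6$, and this $\mathfrak{sl}_3$ is its fixed subalgebra. Since $H=2\beta^\vee$, there is just one copy of $V_5$ in $\g$. It lies in $V_2\otimes V_4\subset\g^-$, so $m$ acts on it by $-1$.

(d) The element $Z=Z(a,c)$ is semisimple and fixed by $m$, which gives the nondegeneracy. Each summand $V_2\otimes V_{2i}$ of $\g^-$ contributes a plane to $E=\g^Z\cap\g^-$, so $\dim E=2r$. The operator $J=\ad(X_1+aY_1)$ preserves $E$, is skew for $\kappa$, and satisfies $J^2=a$ on $E$. Hence $\det(J|_E)=(-a)^r$. The form $\kappa(Jx,y)$ is alternating and so has square determinant. Thus $\kappa|_E$ has determinant $(-a)^r$ modulo squares. A hyperbolic form of this dimension has determinant $(-1)^r$. As $r$ is odd, $a$ must then be a square, and hence so must $c$.
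\end{proof}

\subsection{From the finite places to the real place}

\begin{proposition}\label{P:split}
Let $\xi\in\g(\Q)$, and suppose that $\Cone_{\Q_p}(\xi)=\Rich_P(\Q_p)$ for all $p$ in a set $\mathcal P$ of density one. Then $\xi$ is split, and $\Cone_\R(\xi)$ is not the closure of one $G(\R)$-orbit.
\end{proposition}

\begin{proof}
Lemma~\ref{L:fulldim} gives $\dim\OO_\xi\leq2\dim N=\dim\OO_X$. Equality holds because $X\in\Rich_P(\Q_p)$. By \eqref{E:dim}, the variety $S\cap\OO_\xi$ is finite. Its points are therefore fixed by $C^\circ$, and are defined over a Galois number field. Remove from $\mathcal P$ the prime $2$ and the primes that ramify in this field.

Let $p\in\mathcal P$. By Lemma~\ref{L:twists}(a), the element $X^{(p)}$ lies in $\Cone_{\Q_p}(\xi)$. So by Lemma~\ref{L:slice}(a) there is $Z\in(S\cap\OO_\xi)(\bar\Q_p)$ such that
\begin{equation}\label{E:conj}
g_p\cdot Z\in G(\Q_p)\cdot\xi.
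\end{equation}
Choose $\sigma$ in the inertia group moving $\sqrt p$. It fixes both $Z$ and $g_p\cdot Z$, whence $m\cdot Z=Z$. By Lemma~\ref{L:twists}(c), $Z$ is diagonal, with parameter $c$ say.

If $c=0$, then $\xi$ is conjugate to $X^{(p)}$. Its cone contains $X$, whose orbit has the same dimension, and this contradicts Lemma~\ref{L:twists}(b). So $c\neq0$. In type $G_2$, the two kinds of diagonal elements have centralizers with roots of different lengths, so $\xi$ determines which kind occurs. Moreover, $\kappa(\xi,\xi)=\kappa(Z,Z)$ is $c$ times a positive rational number depending only on the kind. Therefore $c\in\Q^\times$, and $Z\in\g(\Q)$ is independent of $p$.

Let $q$, $q_+$ and $q_-$ be the restrictions of $\kappa$ to $\g^\xi$, $\g^Z\cap\g^+$ and $\g^Z\cap\g^-$. These are nondegenerate quadratic forms over $\Q$. The centralizer of $g_p\cdot Z$ in $\g(\Q_p)$ is
$$
g_p\cdot(\g^Z\cap\g^+)(\Q_p)\ \oplus\ \sqrt p\;g_p\cdot(\g^Z\cap\g^-)(\Q_p).
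$$
Thus \eqref{E:conj} gives an isometry $q\cong q_+\perp p\,q_-$ over $\Q_p$. For almost all $p$, the three forms $q$, $q_+$ and $q_-$ are unimodular. Applying the second residue map on the Witt group of $\Q_p$, we find that the reduction of $q_-$ is hyperbolic, and hence so is $q_-$ over $\Q_p$. By Lemma~\ref{L:twists}(d), $c$ is a square in $\Q_p$. This holds on a set of primes of density one, so $c$ is a square in $\Q$.

It follows that $Z$ is split. So is $\xi$, since $\ad\xi$ is semisimple with the same eigenvalues. Split elements of one geometric orbit are conjugate under $G(\Q)$. By Lemma~\ref{L:twists}(a) and (b), the cone $\Cone_\R(\xi)=\Cone_\R(Z)$ contains the two distinct orbits of $X$ and $X^{(-1)}$. Both have dimension $\dim\OO_\xi$, so both are maximal in it.
\end{proof}

\subsection{A residual representation}

\begin{proposition}\label{P:residual}
The discrete spectrum of $G$ over $\Q$ contains a representation $\pi$ such that $\pi_\infty$ has regular integral infinitesimal character and $\WF(\pi_p)=\Rich_P(\Q_p)$ for all $p$ in a set of density one.
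\end{proposition}

\begin{proof}
Choose a cuspidal eigenform of level one whose weight $\ell$ is large and divisible by $4$. Its root number is $1$, so by \cite{Wa91} the associated representation of $\PGL(2,\A_\Q)$ has a quadratic twist $\tau$ with $L(\frac12,\tau)\neq0$. By Deligne's theorem $\tau$ is tempered. Let $M\supset T$ be the Levi subgroup with roots $\pm\beta$. Since $\beta$ is primitive in $X^*(T)$, the kernel of $M\to\PGL(2)$ is a split torus, and we may view $\tau$ as an irreducible cuspidal representation of $M(\A_\Q)$.

Fix simple roots $\Delta_L$ for $L$, and let $\rho_L$ be the half sum of its positive roots. The set $\Delta_L$ is a basis of $\mathfrak a_M^*$. Because $\beta$ is short, each root $\gamma\neq\pm\beta$ is of one of two kinds:
\begin{enumerate}[(i)]
\item $\langle\beta,\gamma^\vee\rangle=0$. Then $\gamma$ is a root of $L$, and $\langle\rho_L,\gamma^\vee\rangle$ is a nonzero integer, equal to $1$ exactly when $\gamma\in\Delta_L$.
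\item $\langle\beta,\gamma^\vee\rangle=\pm1$. Then $\langle\rho_L,\gamma^\vee\rangle\in\frac12+\Z$. Indeed, these coroots, for either sign, are the weights of an irreducible symplectic representation of the derived group of $L^\vee$, and $(2\rho_L)(-1)$ acts on such a representation by $-1$.
\end{enumerate}
Thus $\rho_L$ lies in the open positive chamber of a parabolic subgroup $Q$ with Levi factor $M$. Choose the positive roots of $G$ so that $Q$ is standard.

Consider the Eisenstein series $E(\phi,\Lambda)$ attached to $Q$ and $\tau$, for $\Lambda\in\mathfrak a_{M,\C}^*$ near $\rho_L$. Its cuspidal components are given by the intertwining operators $M(w,\Lambda)$ \cite[II.1.7]{MW95}. Let $\phi$ be a factorizable vector, spherical outside a finite set $\Sigma$ of places that contains $\infty$. By the formula of Gindikin--Karpelevich and Langlands, $M(w,\Lambda)\phi$ is obtained by applying the local operators at $\Sigma$ and multiplying by
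$$
\prod_\gamma\frac{L^\Sigma(\langle\Lambda,\gamma^\vee\rangle,\tau_\gamma)}{L^\Sigma(1+\langle\Lambda,\gamma^\vee\rangle,\tau_\gamma)}.
$$
Here $\gamma$ runs over the roots of the unipotent radical of $Q$ with $w\gamma<0$ and $\langle\beta,\gamma^\vee\rangle\in\{0,1\}$, and $\tau_\gamma$ is the trivial Hecke character in case (i) and $\tau$ in case (ii).

Since $\tau$ is tempered, the local operators are holomorphic and nonzero at $\rho_L$. By (i), (ii) and the choice of $\tau$, every factor of the product is holomorphic and nonzero there, except that each $\gamma\in\Delta_L$ contributes a simple pole along $\langle\Lambda,\gamma^\vee\rangle=1$. Put
$$
D(\Lambda)=\prod_{\gamma\in\Delta_L}(\langle\Lambda,\gamma^\vee\rangle-1).
$$
Then $D(\Lambda)M(w,\Lambda)$ is holomorphic at $\rho_L$. It vanishes there unless $w\Delta_L<0$, and it does not vanish for the longest $w$.

An Eisenstein series has the same singularities as its cuspidal components \cite[I.4.10, IV.1.9]{MW95}. Hence $\phi\mapsto D(\Lambda)E(\phi,\Lambda)|_{\Lambda=\rho_L}$ is an intertwining map from $I_Q(\tau,\rho_L)$ to the space of automorphic forms. The exponents $w\rho_L$ are distinct, because the stabilizer of $\rho_L$ in the Weyl group is the Weyl group of $M$. So this map is nonzero.

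The exponents of its image are among the $w\rho_L$ with $w\Delta_L<0$. Now $\rho_L$ is a combination of $\Delta_L$ with positive coefficients. The negative roots in $w\Delta_L$, together with $w\beta$, span the root space, so every simple root not belonging to $wMw^{-1}$ occurs in one of them. Thus $w\rho_L$ is a combination of the simple restricted roots with strictly negative coefficients. By Langlands' criterion \cite[I.4.11]{MW95}, the image is square-integrable. Let $\pi$ be an irreducible summand of it.

The infinitesimal character of $\pi_\infty$ is $\rho_L+\frac{\ell-1}2\beta$. By (i) and (ii) it is integral, and it is regular for $\ell$ large. For almost all $p$, let $z_p^{\pm1}$ be the Satake parameters of $\tau_p$. Then $\pi_p$ is the spherical constituent of $I_Q(\tau_p,\rho_L)$, which has the same Satake parameter as the spherical constituent of $I_P(z_p^\beta)$. The group $W(L)$ has order two and sends $\beta$ to $-\beta$, so $\beta$ is regular. By Lemma~\ref{L:irred} we have $\pi_p=I_P(z_p^\beta)$ unless $z_p^e=1$. The latter primes have density zero by the Sato--Tate theorem \cite{BGHT}, and (W2) completes the proof.
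\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:precise}(b)]
Let $\pi$ be as in Proposition~\ref{P:residual}. If $\xi$ satisfies \eqref{E:coh} at the finite places, then Proposition~\ref{P:split} shows that $\Cone_\R(\xi)$ is not the closure of one orbit. By (W3), it differs from $\WF(\pi_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
One direction is Proposition~\ref{P:PGL}. Conversely, suppose $G$ is not a product of groups $\PGL(n)$. If Theorem~\ref{T:precise}(a) does not apply, then $G$ is adjoint and has a direct factor of type $B_2$, $B_3$, $D_4$, $D_5$, $E_6$ or $G_2$. Apply Theorem~\ref{T:precise}(b) to that factor, and take the trivial representation of the others.
\end{proof}

\begin{remark}
For $G=\SO(5)=\mathrm{PGSp}(4)$, the Saito--Kurokawa lifts \cite{PS} of level one also have the two properties in Proposition~\ref{P:residual}. Thus Igusa's cusp form of weight $10$ generates a cuspidal representation that is not coherent.
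\end{remark}

\section{Applications}\label{S:applications}

We now use the results of Section~\ref{S:cones} to prove Theorem~\ref{T:repair}.

\subsection{Wave front sets detect supersingular primes}

\begin{proof}[Proof of Theorem~\ref{T:repair}(a)]
Take an elliptic curve over $\Q$ without complex multiplication. Let $\pi$ be an irreducible cuspidal representation of $\SL(2,\A_\Q)$ in the restriction of the associated representation of $\GL(2,\A_\Q)$. It is tempered.

Let $p\geq5$ be a prime of good reduction, and write $a_p=\sqrt p\,(z_p+z_p^{-1})$. Then $\pi_p$ is a summand of the principal series of $\SL(2,\Q_p)$ attached to the unramified character $p\mapsto z_p^2$. This is irreducible unless $z_p^2=-1$, that is, unless $p$ is supersingular. In that case each of its two summands has only two of the four regular orbits in its wave front set \cite[\S7]{Ne}; that neither has all four also follows from Lemmas~\ref{L:large} and~\ref{L:centre}.

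So for almost all $p$, the set $\WF(\pi_p)$ is a proper subset of the nilpotent cone exactly when $p$ is supersingular. These primes form an infinite set \cite{El}, of density zero by the Sato--Tate theorem. If a formula defined $\WF(\pi_p)$ for almost all $p$, then the sentence stating that some nilpotent element does not satisfy it would contradict Lemma~\ref{L:formula}.
\end{proof}

\subsection{A wave front set that is not a cone}
Let $F$ be $p$-adic, $G=\Sp(6)$ and $P$ the Siegel parabolic subgroup. For a nondegenerate ternary quadratic space $b$, identify the symplectic space with $V_2\otimes b$, and put
$$
Z_b(c)=\begin{bmatrix}0&1\\c&0\end{bmatrix}\otimes1,\qquad X_b=Z_b(0).
$$
The orbits of the $X_b$ are the orbits of maximal dimension $12$ in $\Rich_P(F)$, and they correspond bijectively to the isometry classes of $b$.

Let $\Theta$ be the theta lift of the trivial representation of the orthogonal group of the split quadratic space $V$ of dimension four. Kudla and Rallis \cite{KR} show that $\Theta$ is an irreducible summand of the unitary representation $I_P(\mathbf 1)$. They also show that its twisted Jacquet module for the character of $N(F)$ given by $b$ is nonzero exactly when $b$ embeds in $V$, that is, when $b$ is isotropic. By (W1) and (W2),
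\begin{equation}\label{E:theta}
\WF(\Theta)\subset\Rich_P(F),\qquad X_b\in\WF(\Theta)\iff b\text{ is isotropic}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:repair}(b)]
Suppose $\WF(\Theta)=\Cone_F(\xi)$. Fix an isotropic $b$, and let $S$ be the slice of the triple in $\slt\otimes1$ containing $X_b$. The set $\Omega=G(F)\cdot\xi\cap S(F)$ is nonempty by Lemma~\ref{L:slice}(a).

We claim that $\Omega$ is bounded. Otherwise there are $Z_i\in\Omega$ and $t_i\to0$ such that the $\varrho(t_i)Z_i$ remain in a compact subset of $S(F)\setminus\{X_b\}$. A limit point lies in $\Cone_F(\xi)$. Its orbit has dimension greater than $12$ by the remark after \eqref{E:dim}, contrary to \eqref{E:theta}.

The group $\SO(b)(F)\cong\PGL(2,F)$ preserves $\Omega$. A vector with bounded orbit is fixed by every split torus, and hence by $\SO(b)$. The invariants of $\SO(b)$ in $\g=(\slt\otimes\Sym^2b)\oplus\Lambda^2b$ are $\slt\otimes1$. Therefore $\xi$ is conjugate to $Z_b(c)$ for some $c\in F$. We have $c\neq0$, since by \eqref{E:theta} the cone contains more than one orbit of dimension $12$.

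Let $b'$ be the anisotropic ternary space with the same determinant as $b$. We claim that $Z_{b'}(c)$ is $G(F)$-conjugate to $Z_b(c)$. If $c$ is a square, both are split with the same eigenvalues. Otherwise let $E=F(\sqrt c)$. The element $Z_b(c)$ makes $V_2\otimes b$ into the $E$-space $E\otimes b$, and the symplectic form is the trace of a fixed multiple of the hermitian extension of $b$. Hermitian spaces over $E$ are classified by dimension and determinant, so those obtained from $b$ and $b'$ are isometric. This proves the claim.

By Lemma~\ref{L:slice}(a), it follows that $X_{b'}\in\Cone_F(\xi)$, which contradicts \eqref{E:theta}.
\end{proof}

\begin{remark}
For odd $p$, the representation $\Theta$ is the spherical summand of $I_P(\mathbf 1)$. Hence over any number field, the automorphic spectrum of $\Sp(6)$ contains a representation whose finite components are all of this form. For this representation, \eqref{E:coh} fails at every finite place, even if $\xi$ is allowed to depend on the place.
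\end{remark}

\end{document}
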